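# Linear schemes of any order preserve positivity on general meshes when Δt ≥ Ch²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard linear discretisations of anisotropic advection–diffusion equations have no maximum principle on general meshes, and positivity is usually recovered by making the scheme nonlinear. We prove that, for no-flux problems, this is unnecessary once the time step exceeds a fixed multiple of $h^2$. The result covers local coercive schemes of any polynomial degree, with bounded measurable coefficients. Two backward Euler steps preserve positivity, and in two dimensions one step suffices on quasi-uniform meshes. We also construct linear positivity-preserving time integrators of every order. Entropy decay at a mesh-independent rate and uniform-in-time error estimates follow, for arbitrary bounded drifts. The main tool is a discrete De Giorgi theorem that needs no maximum principle.

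## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected polytope with Lipschitz boundary. Consider
$$\omega\,\partial_tu-\operatorname{div}(\Lambda\nabla u-u\mathbf V)=0\ \text{ in }\Omega,\qquad(\Lambda\nabla u-u\mathbf V)\cdot n=0\ \text{ on }\partial\Omega.\tag{1.1}$$
The coefficients are bounded and measurable, $\Lambda$ is symmetric and uniformly elliptic, and $\inf\omega>0$.

Chainais-Hillairet, Herda, Lemaire and Moatti [1] set the goal of finding high-order schemes on general meshes that preserve both the positivity and the long-time behaviour of such equations.

### Previous results

**Nonlinear schemes.** The two linear hybrid finite volume (HFV) schemes of [1] violate positivity in numerical tests. Following Cancès and Guichard [2], the authors therefore introduce a nonlinear low-order scheme, and prove exponential decay when the steady state is a thermal equilibrium. Lemaire and Moatti [3] extend this to hybrid high-order (HHO) methods with backward Euler time stepping. They prove existence, positivity and convergence to equilibrium, and leave convergence under mesh refinement open.

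**Linear schemes.** Known positivity results with mesh-uniform hypotheses rely on special meshes; see the review [4]. Examples are Delaunay-type meshes for mass-lumped $P_1$ elements, a condition that is essentially sharp in the semidiscrete case [5], and uniform rectangular meshes for $Q_2$ elements [6].

On a fixed mesh, positivity can reappear beyond a threshold in the time or the time step [7, 8, 9]. I know of no mesh-uniform $O(h^2)$ bound for this threshold on general meshes.

There is also a barrier in time. Bolley and Crouzeix [10] showed that a rational method preserving positivity for all time steps and all positive contraction semigroups has order at most one.

**Discrete regularity.** The discrete De Giorgi theorems of Aguilera–Caffarelli [11] and Diening–Scharle–Süli [12] concern $P_1$ elements on acute or $\Lambda$-nonobtuse meshes. For the two-dimensional Laplacian, Leykekhman and Pruitt [13] obtained interior positivity of the discrete Green's function on quasi-uniform meshes. In three dimensions, Miller [14] found persistent negative values numerically.

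### What is new

We assume no angle or sign condition, and we do not modify the spatial scheme.

- **Theorem 1** proves positivity for time steps $\tau\ge Ch^2$, at any order in space and time. It applies to both linear schemes of [1].
- **Theorem 2** proves exponential entropy decay and uniform-in-time error estimates. The drift need not be a gradient or satisfy a coercivity condition.
- **Theorem 3** is a De Giorgi estimate for these non-monotone schemes.
- **Proposition 4** shows that the scale $h^2$, and the second Euler step in three dimensions, are necessary.

This agrees with the undershoots reported in [1]. That test uses $\tau=10^{-5}$ on 4192 cells of the unit square, so $\tau<0.05\,h^2$.

The results have three limitations. The constants come from compactness and are not explicit; they depend on the anisotropy and the size of the drift. The mesh grading must be sublinear, in the sense of (H1) below. Dirichlet conditions, for which sign changes near the boundary can persist under refinement [15], are not treated.

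## 2. Setting and results

Fix $\theta\ge1$ and $\gamma\in[0,1)$. Unless otherwise indicated, positive constants depend only on $\Omega,\theta,\gamma$.

**(H1) Mesh.** $\Omega$ is partitioned into polytopes $K$ of diameter $h_K$, and $h=\max h_K$. For all cells $K,L$,
$$|K|\ge\theta^{-1}h_K^d,\qquad|\partial K|\le\theta h_K^{d-1},\qquad h_L\le\theta h_K\big(1+\operatorname{dist}(K,L)/h_K\big)^\gamma.$$
The case $\gamma=0$ is quasi-uniformity. Taking $\gamma>0$ allows algebraic grading towards corners.

**(H2) Unknowns.** The unknowns form a finite set $X=\bigcup_KX_K$, with $\#X_K\le\theta$. Each $i\in X$ has a position $x_i$, and $x_i\in\overline K$ if $i\in X_K$. Cells sharing a face share an unknown. For $v\in\mathbb R^X$, define the piecewise constant functions
$$Dv|_K=h_K^{-1}\max_{i,j\in X_K}|v_i-v_j|,\qquad Mv|_K=\max_{i\in X_K}|v_i|.$$

**(H3) Mass.** A vector $v$ represents the function $\pi v|_K=\sum_{i\in X_K^0}v_i\varphi_{K,i}$, where $X_K^0\subset X_K$ and
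$$\sum_i\varphi_{K,i}=1,\qquad|\varphi_{K,i}|\le\theta,\qquad|K|\max_{i\in X_K^0}v_i^2\le\theta\int_K(\pi v)^2.$$
We give $L^2(\Omega)$ the product $(f,g)=\int fg\,\omega$ and norm $\|\cdot\|$, where $\theta^{-1}\le\omega\le\theta$.

**(H4) Bilinear form.** $\mathcal B=a+b$, where $a=\sum_Ka_K$, each $a_K$ is symmetric, and
$$\theta^{-1}\int_K(Dv)^2\le a_K(v,v)\le\theta\int_K(Dv)^2,$$
$$|b(u,v)|\le\theta\int_\Omega(Mu\,Dv+Du\,Mv+Mu\,Mv).$$

The scheme is *conservative* if $b(u,\mathbf 1)=0$ for all $u$. Consistency is not assumed.

**Examples.** The following conservative schemes qualify on their usual regular meshes, subject to the grading condition.

- *The HFV schemes of [1].* Here $X_K$ consists of the cell and its faces, and $\pi v|_K=v_K$. The bounds on $a_K$ are the local coercivity and boundedness estimates of [1, §2.3]. The advective fluxes are bounded by $C|\sigma|(|u_K|+|u_\sigma|)$, which gives the bound on $b$. For exponential fitting, use the Slotboom variable, the weight $\omega_{\mathcal M}$, and $b=0$.
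- *Lagrange elements of any fixed degree for (1.1).* Use nodal values and norm equivalence on the reference element.
- *HHO methods of any fixed degree,* such as the linear scheme of [3]. On each cell and face, take a polynomial basis $1,\psi_1,\psi_2,\dots$ that is orthonormal for the normalised measure. Write polynomials as $v_0+\sum_j(v_j-v_0)\psi_j$, and let $\pi v$ be the cell polynomial. Then $\|Dv\|_{L^2(K)}$ is equivalent to the local HHO seminorm.

### The discrete operators

On $K$, for $i\in X_K$, (H3) gives
$$|\pi v-v_i|\le Ch_KDv,\qquad Mv\le|\pi v|+Ch_KDv,\qquad\sup_K|\pi v|\le Ch_K^{-d/2}\|\pi v\|_{L^2(K)}.\tag{2.1}$$
For a function $\varphi$, write $\varphi v=(\varphi(x_i)v_i)_i$, and let $\varphi_K$ be one of its values on $K$. If $\varphi$ is $L$-Lipschitz on $\overline K$, then $w=(\varphi-\varphi_K)v$ satisfies
$$Dw\le2L\,Mv\ \text{ on }K,\qquad\|\pi w\|_{L^2(K)}\le CLh_K\|\pi v\|_{L^2(K)}.\tag{2.2}$$
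By Cauchy–Schwarz, $|a_K(u,v)|\le\theta\int_KDu\,Dv$.

Throughout, $h\le h_0$ for a small constant $h_0$. Then
$$\mathcal B(v,v)\ge c\|Dv\|^2-C\|\pi v\|^2,$$
so $\mathcal B$ is positive definite on $\ker\pi$. Each $f\in H:=\pi\mathbb R^X$ therefore has a unique lift $\hat f\in\mathbb R^X$ with $\pi\hat f=f$ and $\mathcal B(\hat f,\cdot)=0$ on $\ker\pi$.

Define $A:H\to H$ by $(Af,\pi v)=\mathcal B(\hat f,v)$. Its adjoint corresponds to the transposed form, which also satisfies (H4). With $\Pi$ the orthogonal projection onto $H$, set
$$S_t=e^{-tA}\Pi,\qquad R_\tau=(I+\tau A)^{-1}\Pi.$$
The lower bound on $\mathcal B$ gives $\|S_t\|\le e^{Ct}$. The backward Euler scheme
$$(\pi u^n-\pi u^{n-1},\pi v)+\tau\mathcal B(u^n,v)=0\qquad\forall v\in\mathbb R^X,$$
started from a datum $f$ in place of $\pi u^0$, has solution $\pi u^n=R_\tau^nf$.

Kernels are defined by $Tf(x)=\int T(x,y)f(y)\omega(y)\,dy$. Pointwise statements hold almost everywhere. Positivity thus refers to the whole function $\pi u^n$, which for hybrid methods is given by the cell unknowns.

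### Main results

**Theorem 1 (positivity).** Assume (H1)–(H4). There are $C_*,c,\kappa>0$ such that, whenever
$$C_*h^2\le\tau\le1/C_*,\tag{2.3}$$
the bound
$$\mathcal T(x,y)\ge c\,\tau^{-d/2}e^{-\kappa|x-y|/\sqrt\tau}\qquad(x,y\in\Omega)\tag{2.4}$$
holds for each of the following operators.

**(a)** $\mathcal T=R_{\tau/2}^2$. Moreover, $R_\tau^n$ has a strictly positive kernel for every $n\ge2$.

**(b)** $\mathcal T=R_\tau$, if $d=2$ and $\gamma=0$.

**(c)** $\mathcal T=q(\tau A)\Pi$, for any prescribed order $p\ge1$ and a suitable rational function $q(z)=e^{-z}+O(z^{p+1})$. Here $q$ is a real linear combination of functions $(1+\sigma z)^{-j}$ with $\sigma>0$, $j\ge1$. Both $q$ and the constants depend only on $p,\Omega,\theta,\gamma$.

For conservative schemes with $h\le1/C_*$, the strict positivity in (a) and (b) also holds for all $\tau>1/C_*$.

The method in (c) uses a fixed number of backward Euler solves per step. It retains the flux form of the spatial scheme, since $\mathcal Tf-\Pi f=-\tau Ag$ with $g$ a combination of Euler iterates.

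For a convex function $\Psi$ and a probability measure $m$, write
$$\operatorname{Ent}_m(g)=\int\Psi(g)\,dm-\Psi\Big(\int g\,dm\Big).$$

**Theorem 2 (long-time behaviour and accuracy).** Let the scheme be conservative, and let $\mathcal T$ be as in Theorem 1, with $p=1$ in cases (a) and (b). Assume (2.3), with $C_*$ increased if necessary.

1. There is a unique $u^\infty\in\ker A$ with $(u^\infty,1)=1$. It satisfies $c\le u^\infty\le C$.
2. $\mathcal T$ preserves mass and all constant upper and lower bounds on $f/u^\infty$. With $m=u^\infty\omega\,dx$, it does not increase any entropy $\mathbb E(f)=\operatorname{Ent}_m(f/u^\infty)$.
3. For $\Psi(s)=s^2$, and for $\Psi(s)=s\log s$ with $f\ge0$, there is $\nu>0$, independent of $h$ and $\tau$, such that
$$\mathbb E(\mathcal Tf)\le e^{-\nu\tau}\,\mathbb E(f).$$
4. For every $w\in C^{p+1}([0,\infty);H)$ with $(w(t),1)\equiv(f,1)$,
$$\sup_{n\ge0}\|\mathcal T^nf-w(n\tau)\|\le C\Big(\|f-w(0)\|+\sup_t\|w'+Aw\|+\tau^p\sup_t\|w^{(p+1)}\|\Big).$$

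For example, take Lagrange elements of degree $k$. Let $u$ solve (1.1) with datum $f$, and let $w$ be its Ritz projection for a coercive form $\mathcal B+\lambda(\cdot,\cdot)$. Then $w$ has the same mass as $u$, and
$$w'+Aw=\Pi\big[(w-u)'-\lambda(w-u)\big].$$
Suppose $u,\partial_tu$ are bounded in $H^{k+1}$ and $\partial_t^{p+1}u$ is bounded in $H^1$. Part 4 gives the error $O(h^k+\tau^p)$, uniformly for all time. By duality, this becomes $O(h^{k+1}+\tau^p)$ when the adjoint problem is $H^2$-regular. With $\tau=C_*h^2$ and $2p\ge k+1$, positivity therefore costs no order of accuracy.

**Theorem 3 (discrete De Giorgi estimate).** There is $\beta\in(0,\frac12)$ with the following property. Suppose $\mathcal B(u,v)=(f,\pi v)$ for all $v$. For $0<r\le1$, put
$$N(x,r)=r^{-d/2}\big\||\pi u|+rDu+r^2|f|\big\|_{L^2(\Omega\cap B(x,r+h))}.$$
Then, for $x,x'\in\Omega$,
$$|\pi u(x)|\le CN(x,r),$$
$$|\pi u(x)-\pi u(x')|\le C\Big(\frac{|x-x'|+h}r\Big)^\beta\big(N(x,r)+N(x',r)\big).$$

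We use two standard properties of $\Omega$. First, $|\Omega\cap B(x,r)|\ge cr^d$ for $x\in\Omega$ and $r\le1$. Second, any $x,y\in\Omega$ are joined by a path in $\Omega$ of length at most $C|x-y|$.

## 3. Proof of Theorem 3

We show that every blow-up limit of discrete solutions solves a scalar uniformly elliptic equation, using the div–curl argument of Murat and Tartar [16]. The compactness method of Avellaneda and Lin [17] then transfers regularity back to the scheme. Write $B_r=B(0,r)$.

### Local pictures

Fix $x_0\in\Omega$. There is a volume-preserving bi-Lipschitz map $F$ of $\mathbb R^d$, with $F(x_0)=0$, such that $F(\Omega)$ coincides with a half-space in $B_{2r_0}$. The radius $r_0$ and the Lipschitz constants depend only on $\Omega$.

Transport by $F$ the cells whose images meet $B_{r_0}$, with their unknowns and forms $a_K$. Add their mirror images across the boundary of the half-space, with a separate copy of the unknowns. Extend $u,f,\omega$ evenly. Finally, dilate space by $1/r$, dividing $h_K$ by $r$ and multiplying $a_K$ by $r^{2-d}$.

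We call the result the *picture at $(x_0,r)$*. Its cells cover $B_{r_0/r}$, and the cellwise estimates above persist with different constants. Mirror cells share no unknown, but an even vector has the same values on both.

If $\mathcal B(u,\cdot)=(f,\pi\,\cdot)$ and $r\le1$, then in the picture
$$\Big|a(u,v)-r^2\int f\,\pi v\,\omega\Big|\le Cr\int(Mu+Du)(Mv+Dv)\tag{3.1}$$
for every $v$ supported in $B_{r_0/r}$. The vector $v$ need not be even, since we can add the inequalities for the two copies.

**Lemma 3.1.** Let $U=B_1$ or $\mathbb R^d$. Consider pictures with $r_n\to0$ in which the maximal diameter of the cells meeting $U$ tends to zero. Let $u_n$ be even vectors with $\pi u_n$ and $Du_n$ bounded in $L^2(U)$, extended by zero outside the picture. Suppose that $g_n\rightharpoonup g$ in $L^2(U)$ and
$$\Big|a(u_n,v)-\int g_n\pi v\Big|\le o(1)\,\|Mv+Dv\|_{L^2}\tag{3.2}$$
for $v$ supported in any fixed compact subset of $U$.

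Then a subsequence of $\pi u_n$ converges in $L^2_{\rm loc}(U)$ to some $u\in H^1(U)$ solving
$$-\operatorname{div}(\mathbb A\nabla u)=g,$$
where $\mathbb A$ is measurable and symmetric, with $cI\le\mathbb A\le CI$. Moreover,
$$\limsup_n\int\varphi(Du_n)^2\le C\int\varphi|\nabla u|^2\qquad\text{for }0\le\varphi\in C_c^\infty(U).\tag{3.3}$$

*Proof.* **Compactness.** We use BV estimates, as in [18]. On each cell, let $u_n^\circ$ equal one of the values of $u_n$ on $X_K$, making the same choice on mirror cells. By (2.1), $u_n^\circ-\pi u_n\to0$ in $L^2(U)$.

The jump of $u_n^\circ$ between cells $K,L$ is at most $h_KDu_n|_K+h_LDu_n|_L$. Since $|\partial K|h_K\le C|K|$, the variation of $u_n^\circ$ on a compact set is at most $C\int Du_n$, integrated over the cells touching that set. Likewise, the variation of $(u_n^\circ)^2$ is at most $C\int Mu_nDu_n$.

The BV embedding theorems show that $u_n^\circ$ is precompact in $L^1_{\rm loc}$ and bounded in $L_{\rm loc}^{2d/(d-1)}$. Along a subsequence, $u_n^\circ\to u$ in $L^2_{\rm loc}$ and $Du_n\rightharpoonup G$ in $L^2$. Lower semicontinuity of the variation gives $|\nabla u|\le CG$ as measures. Hence $u\in H^1(U)$.

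**The flux.** Define a piecewise constant vector field by
$$\sigma_n|_K\cdot\xi=|K|^{-1}a_K\big(u_n,(\xi\cdot x_i)_i\big),\qquad\xi\in\mathbb R^d.$$
Then $|\sigma_n|\le CDu_n$, so we may assume $\sigma_n\rightharpoonup\sigma$ with $|\sigma|\le CG$. For $\varphi\in C_c^\infty(U)$, Taylor's formula gives
$$a_K(u_n,\varphi\mathbf 1)=\int_K\sigma_n\cdot\nabla\varphi+O_\varphi\Big(h_K\int_KDu_n\Big).\tag{3.4}$$
Taking $v=\varphi\mathbf 1$ in (3.2) yields $-\operatorname{div}\sigma=g$.

**The energy.** On $X_K$, write
$$\varphi u_n=\varphi_Ku_n+u_n^\circ(\varphi-\varphi_K)\mathbf 1+(\varphi-\varphi_K)(u_n-u_n^\circ\mathbf 1).$$
By (3.4) and (2.2),
$$a(u_n,\varphi u_n)=\sum_K\varphi_Ka_K(u_n,u_n)+\int u_n^\circ\,\sigma_n\cdot\nabla\varphi+o(1).$$
Taking $v=\varphi u_n$ in (3.2), and then using $-\operatorname{div}\sigma=g$, gives
$$\sum_K\varphi_Ka_K(u_n,u_n)\longrightarrow\int g\varphi u-\int u\,\sigma\cdot\nabla\varphi=\int\varphi\,\sigma\cdot\nabla u.$$
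For $\varphi\ge0$, the left side is at least $c\int\varphi(Du_n)^2+o(1)$. Weak lower semicontinuity therefore gives
$$\sigma\cdot\nabla u\ge cG^2\ge c'\big(|\sigma|^2+|\nabla u|^2\big)\quad\text{a.e.}$$
In particular $|\sigma|\le C|\nabla u|$, and (3.3) follows.

Set $\mathbb A=I$ where $\nabla u=0$. Elsewhere set
$$\mathbb A=I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}+\frac{\sigma\otimes\sigma}{\sigma\cdot\nabla u}.$$
Then $\mathbb A\nabla u=\sigma$. This matrix is bounded and positive semidefinite, with determinant $\sigma\cdot\nabla u/|\nabla u|^2\ge c$. It is therefore uniformly elliptic. ∎

### Decay of the oscillation

Let $u,f$ be as in Theorem 3. In the picture at $(x,1)$, let $m(\rho)$ be the mean of $\pi u$ on $B_\rho$, and put
$$E(\rho)=\rho^{-d/2}\big(\|\pi u-m(\rho)\|_{L^2(B_\rho)}+\rho\|Du\|_{L^2(B_\rho)}\big).$$

**Lemma 3.2.** There are $\beta,\lambda,\epsilon\in(0,\frac12)$ such that, if $\rho\le\epsilon$ and all cells $L$ meeting $B_\rho$ have $h_L\le\epsilon\rho$, then
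$$E(\lambda\rho)\le\lambda^\beta E(\rho)+\epsilon^{-1}\big(\rho|m(\rho)|+\rho^{2-d/2}\|f\|_{L^2(B_\rho)}\big).$$

*Proof.* Let $\operatorname{div}(\mathbb A\nabla w)=0$ in $B_1$, with $\mathbb A$ as in Lemma 3.1 and $\|w\|_{L^2(B_1)}\le1$. De Giorgi's theorem [19, Theorem 8.24] gives $\operatorname{osc}_{B_s}w\le Cs^{\beta_0}$ for $s\le\frac12$. Together with Caccioppoli's inequality, it gives
$$\operatorname{osc}_{B_\lambda}w+\lambda^{1-d/2}\|\nabla w\|_{L^2(B_{2\lambda})}\le C\lambda^{\beta_0}\qquad(\lambda\le\tfrac18).\tag{3.5}$$

Fix $\beta<\min(\beta_0,\frac12)$ and $\lambda\le\frac18$. Suppose there are counterexamples with $\epsilon=1/n$ for all large $n$. Since $E(\lambda\rho)\le C_\lambda E(\rho)$, they satisfy $E(\rho)>0$ and
$$\rho|m(\rho)|+\rho^{2-d/2}\|f\|_{L^2(B_\rho)}\le C_\lambda E(\rho)/n.$$
In the picture at $(x,\rho)$, put $w_n=(u-m(\rho)\mathbf 1)/E(\rho)$. Then $\|\pi w_n\|_{L^2(B_1)}+\|Dw_n\|_{L^2(B_1)}=1$. By (3.1), these vectors satisfy (3.2) with $g_n=0$.

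Lemma 3.1, including (3.3), and (3.5) give
$$\limsup E(\lambda\rho)/E(\rho)\le C_0\lambda^{\beta_0}$$
along a subsequence, with $C_0$ independent of $\lambda$. This is a contradiction if $\lambda$ was chosen with $C_0\lambda^{\beta_0}<\lambda^\beta$. ∎

### Conclusion of the proof

Let $x\in K$, $N=N(x,r)$, and $\rho_j=c\lambda^jr$ with $c$ small. By (H1), cells meeting $B_\rho$ have size at most $Ch_K^{1-\gamma}\rho^\gamma$ when $\rho\ge h_K$. Since $\gamma<1$, Lemma 3.2 applies as long as $\rho_j\ge C'h_K$, for a large constant $C'$.

Suppose such indices exist, and let $J$ be the last one. Write $E_j=E(\rho_j)$ and $m_j=m(\rho_j)$. Then $E_0+|m_0|\le CN$. Since $d\le3$, for $j<J$ we have
$$E_{j+1}\le\lambda^\beta E_j+C\lambda^j|m_j|+C\lambda^{j/2}N,\qquad|m_{j+1}-m_j|\le CE_j.$$
For large $C''$, the quantity $Y_j=|m_j|+C''E_j$ thus satisfies
$$Y_{j+1}\le(1+C\lambda^j)Y_j+C\lambda^{j/2}N.$$
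Hence $|m_j|\le CN$. As $\beta<\frac12$, the first recursion then gives $E_j\le C\lambda^{j\beta}N$.

Since $\rho_J$ is comparable to $h_K$ and $F(K)\subset B_{\rho_J}$, the inverse inequality in (2.1) gives $|\pi u(x)-m_J|\le CE_J$. Summing the increments of $m_j$, we obtain $|\pi u(x)|\le CN$ and
$$\rho^{-d/2}\|\pi u-\pi u(x)\|_{L^2(\Omega\cap B(x,\rho))}\le C(\rho/r)^\beta N\qquad(h_K\le\rho\le r).\tag{3.6}$$
If no such index exists, then $r\le Ch_K$, and both bounds follow directly from (2.1).

Finally, let $\rho=|x-x'|+h$. If $2\rho\le r$, apply (3.6) at $x$ with radius $2\rho$ and at $x'$ with radius $\rho$, and compare on $\Omega\cap B(x',\rho)$. If $2\rho>r$, use the two pointwise bounds. This proves Theorem 3. ∎

## 4. Upper bounds for the heat kernel

**Lemma 4.1.** There is $c_1>0$ such that, for $1\le\mu\le c_1/h$ and $t>0$,
$$|S_t(x,y)|+t|\partial_tS_t(x,y)|\le Ct^{-d/2}e^{C\mu^2t-\mu|x-y|}.\tag{4.1}$$
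For $t\le1$,
$$|S_t(x,y)-S_t(x',y')|\le Ct^{-d/2}\Big(\frac{|x-x'|+|y-y'|+h}{\sqrt t}\Big)^\beta.\tag{4.2}$$
If $\gamma=0$ and $t\le1$, then also
$$|S_t(x,y)|\le C(\sqrt t+h)^{-d}e^{-c|x-y|/(\sqrt t+h)}.\tag{4.3}$$

*Proof.* We use Davies' exponential weights [20]. Let $\psi$ be $\mu$-Lipschitz and put $\|f\|_\psi=\|e^\psi f\|$. For $|\arg z|\le3\pi/4$ and $|z|\ge C_1\mu^2$, consider the complexified problem
$$z(\pi u_z,\pi v)+\mathcal B(u_z,v)=(f,\pi v)\qquad\forall v.$$
Set $Q(u)^2=|z|\|\pi u\|_\psi^2+\|Du\|_\psi^2$. By (2.1),
$$\|Mu\|_\psi\le C(|z|^{-1/2}+h)\,Q(u).\tag{4.4}$$

Test with $v=\varphi\overline{u_z}$, where $\varphi=e^{2\psi}$. The principal part is
$$\sum_K\varphi_K\Big(z\int_K|\pi u_z|^2\omega+a_K(u_z,\overline{u_z})\Big),$$
whose modulus is at least $cQ(u_z)^2$. By (2.2), (H4) and (4.4), the other terms on the left are at most
$$C\mu h|z|\|\pi u_z\|_\psi^2+C\mu\|Mu_z\|_\psi\big(\|Du_z\|_\psi+\|Mu_z\|_\psi\big)\le C\mu(|z|^{-1/2}+h)\,Q(u_z)^2.$$
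They are absorbed if $C_1$ is large and $c_1$ is small. The problem is therefore uniquely solvable, and
$$Q(u_z)\le C|z|^{-1/2}\|f\|_\psi.\tag{4.5}$$

For $t\le\mu^{-2}$, let $\Gamma$ be the boundary of $\{|\arg z|\le3\pi/4,\ |z|\ge C_1/t\}$. The formula $\widehat{S_tf}=\frac1{2\pi i}\int_\Gamma e^{tz}u_z\,dz$ and its time derivative give
$$\|S_tf\|_\psi+\sqrt t\,\|D\widehat{S_tf}\|_\psi+t\|AS_tf\|_\psi\le C\|f\|_\psi.\tag{4.6}$$
Apply Theorem 3 to $\widehat{S_tf}$ with $r=\sqrt t$. The weight varies by a bounded factor on balls of radius $r+h$, so
$$\|e^\psi S_tf\|_{L^\infty}\le Ct^{-d/4}\|f\|_\psi\qquad(t\le\mu^{-2}).$$
The same estimate for the adjoint gives a weighted $L^1\to L^2$ bound. Iterating (4.6) gives $\|S_tf\|_\psi\le Ce^{C\mu^2t}\|f\|_\psi$ for all $t$.

Now put $s=\min(t/4,\mu^{-2})$ and write
$$S_t=S_sS_{t-2s}S_s,\qquad AS_t=S_s(AS_s)S_{t-3s}S_s.$$
Composing the bounds with $\psi=\mu|\cdot-y|$ proves (4.1), since powers of $1+\mu^2t$ are absorbed in the exponential.

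Next, $S_t(\cdot,y)=S_{t/2}f$ with $f=S_{t/2}(\cdot,y)$ and $\|f\|\le Ct^{-d/4}$. Theorem 3 and (4.6), with $\psi=0$, give (4.2) in the variable $x$. The adjoint gives it in $y$.

If $\gamma=0$, write $S_t=S_{t/2}S_{t/2}$ and use the inverse inequality (2.1) in place of Theorem 3. This gives $|S_t(x,y)|\le Ch^{-d}e^{C\mu^2t-\mu|x-y|}$. Combine it with (4.1), taking $\mu=\max\{1,c_1/(\sqrt t+h)\}$, to obtain (4.3). ∎

Let $S_t^0$ and $u_z^0$ denote the corresponding objects for $b=0$. The difference $w=u_z-u_z^0$ solves $z(\pi w,\pi v)+a(w,v)=-b(u_z,v)$. Testing with $\overline w$ and using (4.4), with $\psi=0$, gives $Q(w)\le C(|z|^{-1/2}+h)Q(u_z)$. By (4.5) and integration over $\Gamma$,
$$\|S_t-S_t^0\|\le C(\sqrt t+h)\qquad(t\le1).\tag{4.7}$$

## 5. The heat kernel is almost positive

Put
$$\ell=\sqrt\tau,\qquad\varepsilon=\max(\ell,h/\ell),\qquad T_s=S_{s\tau}.$$
Condition (2.3) says exactly that $\varepsilon\le C_*^{-1/2}$. Below, "for small $\varepsilon$" refers to a threshold depending only on $\Omega,\theta,\gamma$ and the parameters already chosen.

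Define the kernels
$$W_\kappa(x,y)=\ell^{-d}e^{-\kappa|x-y|/\ell},\qquad J_L(x,y)=\ell^{-d}\mathbf 1_{|x-y|\le L\ell}.$$
We identify kernels with operators, and write $T\ge T'$ if $T-T'$ preserves nonnegativity.

For each $\kappa\ge1$ and small $\varepsilon$, (4.1) reads
$$|T_s|+s|\partial_sT_s|\le Cs^{-d/2}e^{C\kappa^2s}\,W_\kappa\qquad(s>0).\tag{5.1}$$
For small $\sigma\tau$ we also have
$$R_{\sigma\tau}^k=\int_0^\infty\frac{s^{k-1}e^{-s/\sigma}}{\sigma^k(k-1)!}\,T_s\,ds.\tag{5.2}$$

When $\sigma=1/k$, this gamma density has mean $1$ and variance $1/k$. By (5.1),
$$|T_s-T_1|\le C_\kappa|s-1|\,(1+s^{-d/2-1})e^{C\kappa^2s}\,W_\kappa.$$
The factor $(1+s^{-d/2-1})e^{C\kappa^2s}$ has a bounded second moment for $k\ge k_\kappa$. Cauchy–Schwarz gives
$$|R_{\tau/k}^k-T_1|\le C_\kappa k^{-1/2}\,W_\kappa\qquad(k\ge k_\kappa).\tag{5.3}$$

**Lemma 5.1.** Fix $k\ge1$ and $\delta>0$. For small $\varepsilon$, every $f\ge0$ satisfies
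$$R_{\tau/k}^kf\ge-\delta\,\ell^{-d/2}\|f\|.$$

*Proof.* Otherwise there are schemes with $\varepsilon_n\to0$, data $f_n\ge0$ with $\|f_n\|=\ell_n^{d/2}$, and points $x_n$ where the left side is below $-\delta$. Let $u_n^1,\dots,u_n^k$ be the Euler iterates, and write $\pi u_n^0$ for $f_n$.

The pictures at $(x_n,\ell_n)$ exhaust $\mathbb R^d$, and their mesh sizes tend to zero. In these pictures, (4.5) bounds $\pi u_n^j$ and $Du_n^j$ in $L^2$, for $1\le j\le k$. By (3.1), Lemma 3.1 applies with $g_n=k\omega_n(\pi u_n^{j-1}-\pi u_n^j)$.

Extend $\omega_n$ by $1$ outside the picture. Pass to a subsequence on which $\omega_n\overset*\rightharpoonup\omega_\infty\ge\theta^{-1}$ and $\omega_nf_n\rightharpoonup\omega_\infty u^0$, where $u^0\ge0$. The limits $u^j\in H^1(\mathbb R^d)$ satisfy
$$k\omega_\infty u^j-\operatorname{div}(\mathbb A_j\nabla u^j)=k\omega_\infty u^{j-1}.$$
Testing with negative parts shows inductively that $u^j\ge0$.

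On the other hand, Theorem 3 with $r=\ell_n$ shows that $\pi u_n^k\le-\delta/2$ on a fixed ball about the origin, for large $n$. This contradicts the $L^2_{\rm loc}$ convergence to $u^k\ge0$. ∎

**Lemma 5.2.** There is $c_0\in(0,1)$ such that:

(i) $T_1(x,y)\ge c_0\ell^{-d}$ whenever $|x-y|\le c_0\ell$ and $\varepsilon\le c_0$;

(ii) for every $\kappa\ge1$ and $\delta>0$, we have $T_1\ge c_0J_{c_0}-\delta W_\kappa$ for small $\varepsilon$.

*Proof.* For $\eta\in(0,1)$, let $f$ be the indicator of $\Omega\cap B(y,\eta\ell)$, normalised by $(f,1)=1$. Then $\|f\|^2\le C(\eta\ell)^{-d}$.

(i) The semigroup $S_t^0$ is self-adjoint and preserves mass. By (5.1),
$$|S^0_{\tau/2}f(x)|\le C\ell^{-d}e^{-|x-y|/\ell}.$$
So $S^0_{\tau/2}f$ has mass at least $\frac12$ in a ball $B(y,C\ell)$. Cauchy–Schwarz gives
$$(S^0_\tau f,f)=\|S^0_{\tau/2}f\|^2\ge c\ell^{-d},$$
with $c$ independent of $\eta$. By (4.7) and (4.2), for $|x-y|\le\eta\ell$,
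$$\ell^dT_1(x,y)\ge c-C\varepsilon\eta^{-d}-C(\eta+\varepsilon)^\beta.$$
Choose $\eta$ small, and then $\varepsilon$ small.

(ii) Apply successively (4.2), (5.3), and Lemma 5.1 with tolerance $\delta'$. For all $x,y$ and small $\varepsilon$,
$$\ell^dT_1(x,y)\ge-C(\eta+\varepsilon)^\beta-Ck^{-1/2}-C\delta'\eta^{-d/2}.$$
Choose $\eta,k,\delta',\varepsilon$ in this order. The negative part of $T_1$ is then at most $\delta''\ell^{-d}$, for any prescribed $\delta''>0$.

By (5.1), it is also at most $C_\kappa W_{2\kappa}$. Taking the geometric mean bounds it by $(C_\kappa\delta'')^{1/2}W_\kappa$. Combine this with (i). ∎

## 6. Proof of Theorem 1

Lemma 5.2 still allows small negative values far from the diagonal. The next lemma removes them from the resolvent: a long negative jump is outweighed by chains of short positive jumps. The idea is related to Lorenz's factorisation criterion for inverse positivity [21].

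**Lemma 6.1.** Given $c_2\in(0,1)$, there are $c_3>0$ and $\kappa_0\ge1$ such that the following holds for all $\ell\le1$. If bounded operators $P,G$ on $L^2(\Omega)$ satisfy
$$\|P\|\le\tfrac12,\qquad P,G\ge c_2J_{c_2}-c_3W_{\kappa_0},$$
then $(I-P)^{-1}\ge I$ and $(I-P)^{-1}G\ge c_3W_{\kappa_0}$.

*Proof.* Let $N=\alpha J_{c_2}$. By Schur's test, we can fix $\alpha\in(0,c_2/3]$, independently of $\ell$, so that $\|N\|\le\frac1{20}$.

Join $x$ to $y$ by a path of length at most $C|x-y|$. Divide it into $k$ pieces of length at most $c_2\ell/3$, with $2\le k\le C(1+|x-y|/\ell)$. Integrating over balls of radius $c_2\ell/3$ around the intermediate points gives $N^k(x,y)\ge c^k\ell^{-d}$. Thus there are $c_3,\kappa_0$ with
$$Z:=\sum_{k\ge2}N^k\ge c_3W_{\kappa_0}.$$
For these constants, the hypothesis gives $P,G\ge P_0:=3N-Z$.

We have $I-P_0=(I-2N)^2(I-N)^{-1}$. Therefore
$$Q:=(I-P_0)^{-1}=\sum_{k\ge0}(k+2)2^{k-1}N^k\ \ge\ I+Z.$$
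Also $\|Q\|\le1.2$ and $\|P-P_0\|\le0.7$. Hence the series $Y=\sum_{j\ge0}\big(Q(P-P_0)\big)^j$ converges, $Y\ge I$, and
$$(I-P)^{-1}=YQ\ge I.$$
Finally, $(I-P)^{-1}G\ge YQP_0=Y(Q-I)\ge Z$. ∎

### Proof of (a)

Set
$$P=e^{-1}T_1,\qquad\Phi=\int_0^1e^{-s}T_s\,ds.$$
These operators commute, and $\|P\|\le\frac12$ for small $\varepsilon$. Splitting (5.2) into unit intervals gives $R_\tau=(I-P)^{-1}\Phi$.

For $n=2,3$, we have $\Phi^n=\int_0^n\varphi_n(s)T_s\,ds$, where $\varphi_n$ is the $n$-fold convolution of $e^{-s}\mathbf 1_{[0,1]}$. Thus $0\le\varphi_n(s)\le s^{n-1}$, and $\varphi_n\ge c$ on $[\frac12,1]$.

Fix $\kappa,\delta$. Since $n-d/2\ge\frac12$, (5.1) bounds the integral over $(0,s_0)$ in absolute value by $C_\kappa s_0^{1/2}W_\kappa$. Choose $s_0<\frac12$ so that this is at most $\frac\delta2W_\kappa$.

For $s\in[s_0,3]$, apply Lemma 5.2(ii) with $s\tau$ in place of $\tau$ and $2\kappa$ in place of $\kappa$. For any $\delta'>0$ and small $\varepsilon$, it gives
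$$T_s\ge c_0s^{-d/2}J_{c_0\sqrt s}-\delta'W_\kappa,$$
uniformly on this interval. Integrating, we find $c_2\in(0,1)$, **independent of $\kappa$ and $\delta$**, such that for small $\varepsilon$
$$P,\ \Phi^2,\ \Phi^3\ \ge\ c_2J_{c_2}-\delta W_\kappa.\tag{6.1}$$

Now take $\kappa=\kappa_0$ and $\delta=c_3$ from Lemma 6.1. It gives
$$R_\tau^n=(I-P)^{-n}\Phi^n\ge c_3W_{\kappa_0}\qquad(n=2,3).\tag{6.2}$$
Every higher power is a product of squares and cubes. Replacing $\tau$ by $\tau/2$ in (6.2) gives (2.4).

### Proof of (b)

By Lemma 6.1, it suffices to prove (6.1) for $\Phi$ itself. Put $\rho=(|x-y|+h)/\ell$. For $s\le1$, (4.3) gives
$$\ell^2|T_s(x,y)|\le C\rho^{-2}.$$
For $(\rho/c_0)^2\le s\le1$, Lemma 5.2(i) at time $s\tau$ gives $\ell^2T_s(x,y)\ge c_0/s$. Hence there is a constant $\rho_0>0$ such that
$$\ell^2\Phi(x,y)\ge\frac{2c_0}e\log\frac{c_0}\rho-C\ge1\qquad\text{if }\rho\le\rho_0.$$

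If $\rho>\rho_0$, take the geometric mean of the bound $C\rho_0^{-2}\ell^{-2}$ and (5.1) with $2\kappa$. This gives $|T_s(x,y)|\le C_\kappa s^{-1/2}W_\kappa(x,y)$, which is integrable at $s=0$. The proof of (6.1) then applies at $(x,y)$ with $n=1$.

### Proof of (c)

We add to a high-order method a correction of size $O(z^{p+1})$ whose kernel has a positive, slowly decaying tail.

**The correction.** By (5.1) and (5.2), there is a small $\sigma>0$ such that $|R_{\sigma\tau}^j|\le CW_{2\kappa_0}$ for $2\le j\le p+2$ and small $\varepsilon$. Choose real numbers $b_j$ with
$$\chi(z):=(1+z)^{-2}-\sum_{j=2}^{p+2}b_j(1+\sigma z)^{-j}=O(z^{p+1}).$$
They are obtained by expanding $w^{-2}(1+z)^{-2}$ to order $p$ in the variable $w=(1+\sigma z)^{-1}$, at $w=1$.

By (6.2), for a large constant $L$,
$$\chi(\tau A)\Pi\ge c_3W_{\kappa_0}-CW_{2\kappa_0}\ge\tfrac12c_3W_{\kappa_0}-CJ_L.$$
Apply this with $\lambda\tau$ in place of $\tau$, where $\lambda=(c_0/L)^2$, and multiply by a small constant $\eta>0$. We obtain constants $c_4,\kappa_1$ such that, for small $\varepsilon$,
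$$\eta\,\chi(\lambda\tau A)\Pi\ge2c_4W_{\kappa_1}-c_0J_{c_0}.\tag{6.3}$$

**The main term.** Let $\alpha_1,\dots,\alpha_p$ be the Richardson weights, defined by $\sum_j\alpha_j=1$ and $\sum_j\alpha_jj^{-i}=0$ for $1\le i<p$. Put
$$e_n(z)=\sum_{j=1}^p\alpha_j\Big(1+\frac z{jn}\Big)^{-jn}.$$
For $k\ge1$, the coefficient of $(-z)^k/k!$ in $(1+z/m)^{-m}$ is $\prod_{i=0}^{k-1}(1+i/m)$. This is a polynomial in $1/m$ of degree at most $k-1$, with constant term $1$. Hence $e_n(z)=e^{-z}+O(z^{p+1})$ for every $n$.

The weights do not depend on $n$. By (5.3) and Lemma 5.2(ii), we can therefore fix $n$ so that, for small $\varepsilon$,
$$e_n(\tau A)\Pi\ge c_0J_{c_0}-c_4W_{\kappa_1}.\tag{6.4}$$

Set $q(z)=e_n(z)+\eta\chi(\lambda z)$. It has order $p$, and adding (6.3) and (6.4) gives $q(\tau A)\Pi\ge c_4W_{\kappa_1}$.

### Large time steps

Let the scheme be conservative, $\tau_0=1/C_*$, and $\tau>\tau_0$. The powers $R_{\tau_0}^n$, $n\ge2$, are positive and preserve mass, so they are uniformly bounded in $L^1$. With $\alpha=\tau_0/\tau$, the resolvent series
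$$R_\tau=\alpha\sum_{j\ge0}(1-\alpha)^jR_{\tau_0}^{j+1}$$
therefore converges. Thus $R_\tau^n$ is a combination of the $R_{\tau_0}^j$, $j\ge n$, with positive coefficients. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

**Part 1.** Conservation means $(Af,1)=0$ for all $f\in H$. Hence $\ker A\ne\{0\}$, and all our time-stepping operators preserve mass.

Let $G=R_{\tau_0/2}^2$ with $\tau_0=1/C_*$. Its kernel satisfies $c\le G(x,y)\le C$. The lower bound is (2.4), and the upper bound follows from (5.2) and (4.1) with $\mu=1$.

If $Au=0$, then $u=Gu$, so $|u|\le G|u|$. Both sides have the same mass, so they are equal. Strict positivity of $G$ then forces $u$ to have one sign. Thus $\ker A$ is one-dimensional, and its normalised element satisfies $c\le u^\infty=Gu^\infty\le C$.

**Part 2.** Define
$$k_x(dy)=\frac{\mathcal T(x,y)\,u^\infty(y)}{u^\infty(x)}\,\omega(y)\,dy.$$
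These are probability measures, since $\mathcal T\ge0$ and $\mathcal Tu^\infty=u^\infty$. Conservation gives $\int k_x\,dm(x)=m$.

With $g=f/u^\infty$, we have $\mathcal Tf(x)/u^\infty(x)=\int g\,dk_x$. This proves the preservation of bounds. It also gives
$$\mathbb E(f)-\mathbb E(\mathcal Tf)=\int\operatorname{Ent}_{k_x}(g)\,dm(x),\tag{7.1}$$
which is nonnegative by Jensen's inequality.

**Part 3.** For a probability measure $m'$,
$$\operatorname{Ent}_{m'}(g)=\inf_s\int\big(\Psi(g)-\Psi(s)-\Psi'(s)(g-s)\big)\,dm',$$
and the integrand is nonnegative. So $m'\ge cm''$ implies $\operatorname{Ent}_{m'}\ge c\operatorname{Ent}_{m''}$. This is the Holley–Stroock comparison.

Let $w_x$ be the probability measure on $\Omega$ with Lebesgue density proportional to $e^{-\kappa|x-\cdot|/\ell}$. By (2.4) and Part 1,
$$k_x\ge cw_x,\qquad\overline w:=\int w_x\,dm(x)\ge cm.$$
Put $\tilde g(x)=\int g\,dw_x$. Differentiation gives
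$$|\nabla\tilde g(x)|\le\frac\kappa\ell\int|g-\tilde g(x)|\,dw_x.$$
Use Cauchy–Schwarz if $\Psi(s)=s^2$, and Pinsker's inequality if $\Psi(s)=s\log s$. In both cases,
$$\Psi''(\tilde g)\,|\nabla\tilde g|^2\le2\kappa^2\tau^{-1}\operatorname{Ent}_{w_x}(g).$$

The density of $m$ is bounded above and below. The continuous Poincaré and logarithmic Sobolev inequalities on $\Omega$ (see [1, Appendix A.2] for the latter) therefore give
$$\operatorname{Ent}_m(\tilde g)\le C\int\Psi''(\tilde g)|\nabla\tilde g|^2\,dm.$$
Combining these facts,
$$c\,\mathbb E(f)\le\operatorname{Ent}_{\overline w}(g)=\int\operatorname{Ent}_{w_x}(g)\,dm+\operatorname{Ent}_m(\tilde g)\le\frac C\tau\int\operatorname{Ent}_{k_x}(g)\,dm.$$
By (7.1), $\mathbb E(\mathcal Tf)\le(1-\nu\tau)\mathbb E(f)\le e^{-\nu\tau}\mathbb E(f)$.

**Part 4.** By (5.2), $\mathcal T=\int_0^\infty\varphi(s)T_s\,ds$ for a fixed function with $|\varphi(s)|\le Ce^{-cs}$. Order $p$ means that $\int s^j\varphi(s)\,ds=1$ for $0\le j\le p$.

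Duhamel's formula gives
$$\|T_sw(t)-w(t+s\tau)\|\le s\tau e^{Cs\tau}\sup\|w'+Aw\|.$$
Taylor's formula gives
$$\Big\|\int_0^\infty\varphi(s)w(t+s\tau)\,ds-w(t+\tau)\Big\|\le C\tau^{p+1}\sup\|w^{(p+1)}\|.$$
For small $\tau$, the local error $\mathcal Tw(t)-w(t+\tau)$ thus has norm at most
$$C\tau\big(\sup\|w'+Aw\|+\tau^p\sup\|w^{(p+1)}\|\big).$$

The local errors and the initial error have zero mass. On such functions, Parts 1 and 3 give $\|\mathcal T^n\|\le Ce^{-\nu n\tau/2}$. Summing the resulting geometric series proves the estimate. ∎

## 8. Sharpness

**Proposition 4.** Use $P_1$ elements, with hat functions $\varphi_j$, on the uniform Kuhn triangulation of $(0,1)^d$. Take $\omega=1$, $b=0$, and $h$ small.

(i) Let $\Lambda=I$, and let $q$ be a rational function, bounded on $[0,\infty)$, with $q(0)=1$. If $q(\tau A)\Pi$ preserves nonnegativity, then $\tau\ge c_qh^2$.

(ii) Let $d=3$. There are $\delta>0$ and piecewise constant tensors $\Lambda_h$, uniformly elliptic and bounded independently of $h$, for which $R_\tau$ fails to preserve nonnegativity for every $\tau\in[h^2/\delta,1]$.

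*Proof.* (i) This quantifies the obstruction in [5]. Let $f=\mathbf 1_K$ for an interior simplex $K$. Put $u=q(\tau A)\Pi f\ge0$ and $s=\tau/h^2$. Since $|q(z)-1|\le C_qz$ and $\|A\|\le Ch^{-2}$,
$$\|u-\Pi f\|\le C_qs\,h^{d/2}.$$
For a vertex $x_j\notin\overline K$, we have $(\Pi f,\varphi_j)=0$, hence $(u,\varphi_j)\le C_qsh^d$. Since $u\ge0$, it follows that $u\le C_qs$ at every neighbour of $x_j$.

Each vertex of $K$ is such a neighbour, so $u\le C_qs$ on $K$. Therefore
$$ch^d\le\|\Pi f\|^2=(\Pi f,f)\le C_qsh^d,$$
which gives $s\ge c_q$.

(ii) Let $O$ be a box of $3\times2\times2$ mesh cubes near the centre of $\Omega$. It has exactly two interior vertices $x_1,x_2$, joined by an edge.

On each tetrahedron containing this edge, $\nabla\varphi_1$ and $\nabla\varphi_2$ are linearly independent. Choose there a symmetric positive definite $\Lambda_0$, independent of $h$, with $\Lambda_0\nabla\varphi_1\cdot\nabla\varphi_2>0$. Set $\Lambda_0=I$ on the rest of $O$. Let $\Lambda_h=\delta\Lambda_0$ in $O$ and $\Lambda_h=I$ outside. The constants below do not depend on $\delta\in(0,1)$.

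The kernel of $R_\tau$ is the reproducing kernel of $H$ for the product $\langle u,v\rangle=(u,v)+\tau a(u,v)$. It equals $G_1+G_2$, where $G_1$ is the reproducing kernel of $\operatorname{span}(\varphi_1,\varphi_2)$ and $G_2$ is that of its orthogonal complement.

For $\tau\delta\ge h^2$, the Gram matrix of $\varphi_1,\varphi_2$ has positive entries and eigenvalues, all comparable to $\tau\delta h$. Inverting it gives
$$G_1(x_1,x_2)\le-\frac c{\tau\delta h}.$$

For $v$ in the complement, the two orthogonality equations give $|v(x_1)|+|v(x_2)|\le C\max_{\partial O}|v|$. The inverse and Sobolev inequalities give, for $\tau\le1$,
$$\max_{\partial O}|v|\le Ch^{-1/2}\|v\|_{L^6(\Omega\setminus O)}\le Ch^{-1/2}\|v\|_{H^1(\Omega\setminus O)}\le C(\tau h)^{-1/2}\langle v,v\rangle^{1/2}.$$
The Sobolev constant is uniform in $h$ because, by scaling, $H^1$ functions extend across $O$ with uniformly bounded norm.

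Thus $|G_2(x_1,x_2)|\le C/(\tau h)$. For a small fixed $\delta$, we get $R_\tau(x_1,x_2)<0$. ∎
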